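# A short proof of the empirical sensitivity lower bound for Gaussian mean estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iverson, Kamath, Mouzakis and Smith proved that every accurate estimator of a $d$-dimensional Gaussian mean can be moved by $\Omega(\eta+\sqrt{\eta d/n})$, in root mean square, by changing an $\eta$ fraction of its $n$ samples. We give a short, self-contained proof. It treats all values of $\eta$ at once and needs no reduction to one dimension. It gives the explicit constant $1/25$ for all $n$ and $d$, assuming only that the worst-case mean squared error is finite.

## 1. The theorem

Write $\mathbb E_\mu$ for expectation over $X=(X_1,\dots,X_n)\sim\mathcal N(\mu,I_d)^{\otimes n}$, and $\|\cdot\|$ for the Euclidean norm. For datasets $x,y\in(\mathbb R^d)^n$, let $d_H(x,y)=\#\{i:x_i\ne y_i\}$. Given a measurable estimator $f:(\mathbb R^d)^n\to\mathbb R^d$ and an integer $1\le k\le n$, put

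$$
S(x)=\sup_{y:\ d_H(x,y)\le k}\|f(y)-f(x)\|,
\qquad
s=\sup_{\mu\in\mathbb R^d}\big(\mathbb E_\mu S(X)^2\big)^{1/2}.
$$

The number $s$ is the *empirical sensitivity* of $f$, as defined in [1]. (For Borel $f$, each set $\{S>t\}$ is a projection of a Borel set, so $S$ is universally measurable and the expectation is defined.)

**Theorem.** *Let $n,d\ge1$ and $1\le k\le n$. Suppose that*

$$
B:=\sup_{\mu\in\mathbb R^d}\big(\mathbb E_\mu\|f(X)-\mu\|^2\big)^{1/2}<\infty .
$$

*Then*

$$
\text{(a)}\quad s\ge\frac{k}{12n},
\qquad\qquad
\text{(b)}\quad s\ge\frac{\sqrt{2kd}}{n}.
$$

*In particular, if $1/n\le\eta\le1$ and $k=\lfloor\eta n\rfloor$, then*

$$
s\ \ge\ \frac1{25}\left(\eta+\sqrt{\frac{\eta d}{n}}\right).
$$

The last assertion follows from (a) and (b): since $\eta\le 2k/n$, we have $\eta\le24s$ and $\sqrt{\eta d/n}\le s$.

### What was known

The bound $s=\Omega(\eta+\sqrt{\eta d/n})$ for $1/n\le\eta<1$ is the main theorem of Iverson, Kamath, Mouzakis and Smith [1, Theorems 1.1 and 3.1]. They prove it when $B^2\le Cd/n$ and $n$ is large in terms of $C$, with an implied constant depending on $C$. From work of Chen, Ding, Majid and McKelvie [2], they also derive a high-probability upper bound of the same order, up to logarithmic factors.

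To my knowledge, theirs is the only previous proof. It has four parts [1, Appendices D, F, G and H].

1. Projection, conditioning and clipping reduce the $\eta$ term to a problem about a bounded scalar estimator.
2. For $k\lesssim\sqrt n$, shifting a random $k$-subset of the sample is compared with shifting the whole sample. This uses a $\chi^2$ bound for a mixture, a hypergeometric moment generating function and a smooth prior.
3. For $k\gtrsim\log n$, a maximal coupling is combined with a Chernoff bound and endpoint estimates.
4. For the term $\sqrt{\eta d/n}$, a scalar variance bound is obtained from the Cramér–Rao or Hammersley–Chapman–Robbins inequality. It is lifted to $d$ dimensions and combined with the Efron–Stein inequality.

### What is new

Section 2 replaces parts 1–3 by one argument. The difficulty with the coupling in part 3 is that the two coupled datasets may differ in more than $k$ places. Discarding that event is what requires a bounded estimator and $k\gtrsim\log n$. We keep the event and walk from one dataset to the other, changing $k$ entries at a time. We then sum over all intermediate datasets that the walk could visit. Their densities are explicit, and the sum is bounded by a geometric series.

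Section 3 replaces part 4 by one covariance computation and the Cauchy–Schwarz inequality.

The resulting theorem is also stronger than that of [1]. It holds for every $n$, has an absolute constant, and allows any finite $B$.

Several ingredients are borrowed. Using a coupling for the first term and resampling for the second follows [1]. Combining a coupling with a walk in Hamming distance is familiar from differential privacy [3, Lemma 6.1], [4]. There each step has a worst-case bound, whereas here we control only a moment of $S$ on clean data. The identity in (5) is a Gaussian form of the fingerprinting lemma [5, 6, 7], and also underlies the van Trees inequality [8]. No result from these papers is assumed below.

In both proofs we may suppose that $s<\infty$.

## 2. Proof of (a)

Let $a(\mu)=\mathbb E_\mu f(X)$, so that $\|a(\mu)-\mu\|\le B$. Fix a vector $v$ of length $\delta=k/(6n)$. We will show that

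$$
\|a(\mu+v)-a(\mu)\|\le 2s\qquad\text{for every }\mu. \tag{1}
$$

This suffices. For every positive integer $N$, it gives

$$
N\delta-2B\ \le\ \|a(Nv)-a(0)\|\ \le\ 2Ns,
$$

and letting $N\to\infty$ yields $s\ge\delta/2=k/(12n)$.

**Couple the samples.** Let $p$ and $q$ be the densities of $\mathcal N(\mu,I_d)$ and $\mathcal N(\mu+v,I_d)$, and let $t=\int(q-p)_+=\int(p-q)_+$. Build datasets $X,Y$ and a set $D\subseteq[n]$ by the usual maximal coupling, independently for each $i$:

- With probability $1-t$, draw $X_i=Y_i$ from the density $\min(p,q)/(1-t)$.
- With probability $t$, put $i$ in $D$, draw $X_i$ from $(p-q)_+/t$, and draw $Y_i$ from $(q-p)_+/t$.

Then $X\sim p^{\otimes n}$ and $Y\sim q^{\otimes n}$, and the two datasets agree outside $D$.

**Walk from $X$ to $Y$.** For $A\subseteq[n]$, let $X^A$ be the dataset with entries $Y_i$ for $i\in A$ and $X_i$ for $i\notin A$. Go from $X=X^\varnothing$ to $Y=X^D$ by switching the entries in $D$, exactly $k$ at a time, except that the last step may switch fewer. Each step starts at a different $X^A$, with $A\subseteq D$ and $|A|\in\{0,k,2k,\dots\}$, and moves $f$ by at most $S(X^A)$. Hence

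$$
\|f(Y)-f(X)\|\ \le\sum_{\substack{A\subseteq[n]\\ |A|\in\{0,k,2k,\dots\}}}\mathbf 1\{A\subseteq D\}\,S(X^A). \tag{2}
$$

**Bound each term.** Put $w=(q/p-1)_+$ and $\varepsilon=(\mathbb E\,w(X_1)^2)^{1/2}$, and fix $A$. By independence across indices, the law of $X^A$ restricted to the event $\{A\subseteq D\}$, without renormalizing, has density

$$
\prod_{i\in A}(q-p)_+(x_i)\prod_{i\notin A}p(x_i)
=\prod_{i\in A}w(x_i)\prod_{i=1}^n p(x_i).
$$

So, by Cauchy–Schwarz and the independence of the $X_i$,

$$
\mathbb E\big[\mathbf 1\{A\subseteq D\}\,S(X^A)\big]
=\mathbb E\Big[S(X)\prod_{i\in A}w(X_i)\Big]
\le s\,\varepsilon^{|A|}. \tag{3}
$$

**Sum.** The ratio $q(X_1)/p(X_1)$ has the law of $e^{\delta Z-\delta^2/2}$ with $Z\sim\mathcal N(0,1)$. Therefore

$$
\varepsilon^2\le\mathbb E\big(e^{\delta Z-\delta^2/2}-1\big)^2=e^{\delta^2}-1\le\delta^2e^{\delta^2}.
$$

Since $\delta\le1/6$, we get $e\varepsilon\le e^{1+1/72}\delta\le3\delta=k/(2n)$. It follows that

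$$
\binom nj\varepsilon^j\le\Big(\frac{en\varepsilon}{j}\Big)^j\le2^{-j}\qquad\text{for all } j\ge k. \tag{4}
$$

Taking expectations in (2) and using (3) and (4), we obtain

$$
\|a(\mu+v)-a(\mu)\|\ \le\ \mathbb E\|f(Y)-f(X)\|\ \le\ s\Big(1+\sum_{j\ge k}2^{-j}\Big)\ \le\ 2s .
$$

This proves (1), and hence (a). $\qquad\blacksquare$

## 3. Proof of (b)

Let $G,Z_1,\dots,Z_n,Z_1',\dots,Z_n'$ be independent $\mathcal N(0,I_d)$ vectors. Fix $\tau>0$, and set $\mu=\tau G$ and $X_i=\mu+Z_i$. Conditioning on $\mu$ shows that $\mathbb E\|f(X)-\mu\|^2\le B^2$ and $\mathbb E\,S(X)^2\le s^2$. In particular, $f(X)$ is square integrable.

**The estimator correlates with the noise.** The centered vector $T=\sum_iZ_i-G/\tau$ satisfies $\mathbb E[TX_j^{\mathsf T}]=I_d-I_d=0$ for every $j$. Since $(T,X)$ is jointly Gaussian, $T$ is independent of $X$, and so $\mathbb E\langle f(X),T\rangle=0$. Consequently,

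$$
\sum_{i=1}^n\mathbb E\langle f(X),Z_i\rangle
=\frac{\mathbb E\langle f(X),G\rangle}{\tau}
=d+\frac{\mathbb E\langle f(X)-\mu,G\rangle}{\tau}
\ \ge\ d-\frac{B\sqrt d}{\tau}. \tag{5}
$$

**Resample $k$ points.** Let $R$ be a uniformly random $k$-subset of $[n]$, independent of everything else. Form $X'$ from $X$ by replacing $X_i$ with $\mu+Z_i'$ for each $i\in R$, and put $W=\sum_{i\in R}(Z_i-Z_i')$. Then

$$
\|f(X)-f(X')\|\le S(X),\qquad \mathbb E\|W\|^2=2kd .
$$

The $Z_i'$ are centered and independent of $(X,R)$, so $\mathbb E\langle f(X),W\rangle$ is $k/n$ times the left side of (5). Exchanging $Z_i$ and $Z_i'$ for $i\in R$ shows that $(X',-W)$ has the same law as $(X,W)$. Therefore, by Cauchy–Schwarz,

$$
\frac{2k}{n}\Big(d-\frac{B\sqrt d}{\tau}\Big)
\ \le\ 2\,\mathbb E\langle f(X),W\rangle
\ =\ \mathbb E\langle f(X)-f(X'),W\rangle
\ \le\ s\sqrt{2kd}.
$$

Letting $\tau\to\infty$ gives $s\ge\sqrt{2kd}/n$. This completes the proof of the theorem. $\qquad\blacksquare$

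## 4. Remarks

**The constant in (b) is exact for resampling.** Section 3 uses $s$ only to bound the root mean square of $f(X)-f(X')$. So the lower bound $\sqrt{2kd}/n$ already holds for the adversary that resamples $k$ random points. For the empirical mean, $f(X)-f(X')=W/n$, whose root mean square is exactly $\sqrt{2kd}/n$, as computed in [1, Appendix C]. Thus the empirical mean minimizes worst-case resampling sensitivity among all estimators with $B<\infty$.

**The Bernoulli bound follows too.** Inequality (2) and the equality in (3) use nothing about Gaussians. Let $f:\{0,1\}^n\to\mathbb R$, and define $S$ using datasets in $\{0,1\}^n$. For $\mathrm{Bernoulli}(\theta)$ samples, write $a(\theta)=\mathbb E_\theta f$ and $s_1=\sup_\theta\mathbb E_\theta S$.

Divide $[1/4,3/4]$ into $N=\lceil11n/k\rceil\le 12n/k$ equal steps. For the two distributions at the ends of a step, $w\le2/N\le k/(2en)$ pointwise. Use this bound in (3) in place of Cauchy–Schwarz, and apply (4) with $\varepsilon=2/N$. Each step then changes $a$ by at most $2s_1$.

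If $|a(\theta)-\theta|\le1/8$ at $\theta=1/4$ and $\theta=3/4$, it follows that $1/4\le2Ns_1$, and so $s_1\ge k/(96n)$. This recovers [1, Theorem 4.1], which gives $s_1=\Omega(\eta)$ for estimators with expected error $O(n^{-1/2})$ and large $n$.

**First moments in the Gaussian case.** Under its stronger hypotheses, the argument of [1] for the $\eta$ term also bounds $\sup_\mu\mathbb E_\mu S$ from below. That by-product is not part of their theorem, which concerns the second moment, and we do not reprove it here.
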